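\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{scplain}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{scupright}{}{}{\upshape}{}{\scshape}{.}{ }{}
\theoremstyle{scplain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{scupright}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sect}[1]{\stepcounter{section}\section*{\normalsize\normalfont\scshape\centering\thesection. #1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

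\begin{center}
{\large\bf GORENSTEIN VARIETIES AS QUANTUM HOMOGENEOUS SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which singularities can occur on the base of a homogeneous coalgebra bundle. Every affine Gorenstein scheme of pure dimension with trivial canonical sheaf is a quantum homogeneous space of a finitely generated Hopf algebra, and in positive dimension it is a 2-cocycle twist of affine space. Conversely, every finitely generated commutative quantum homogeneous space is Gorenstein. As examples, all plane curves and all complete intersections are quantum homogeneous spaces.
\end{abstract}

\Sect{Introduction}

In \cite{BM1,BM2} Brzezi\'nski and Majid developed a gauge theory in which the fibre of a principal bundle is only a coalgebra. The main purpose of this generality was to accommodate quantum homogeneous spaces. Let $P$ be a Hopf algebra with bijective antipode. We call a subalgebra $M\subseteq P$ a \emph{quantum homogeneous space} if $\Delta(M)\subseteq P\ot M$ and $P$ is faithfully flat as a left and as a right $M$-module, cf.\ \cite{Tak,MS}. Then $P$ is the total space of a coalgebra bundle with base $M$ and fibre $C=P/M^+P$, and $M$ has a frame resolution \cite[Sections 3 and 5]{BM2}. The model examples are the Podle\'s spheres \cite{Pod}.

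The theory does not say which algebras $M$ can occur, and this has remained unknown even for commutative $M$. Classical homogeneous varieties are smooth and very special. With $P$ noncommutative, singular examples exist: the cusps $y^m=x^n$ \cite{GZ} and the nodal cubic \cite{KT}. They led to the problem, pursued in \cite{KT,BT}, of which affine varieties are quantum homogeneous spaces, and in particular whether all plane curves are. The strongest earlier result known to us is that of Brown and Tabiri \cite{BT}. It covers the curves $f(x)=g(y)$ for which each of $f,g$ has degree at most five or is a power of the variable.

We show that locally the only obstruction is the Gorenstein property. Let $M$ be a nonzero finitely generated commutative algebra. \emph{If $M$ is Gorenstein of pure dimension with trivial canonical module, then $M$ is a quantum homogeneous space} (Theorem~\ref{main}). \emph{If moreover its dimension $d$ is positive, then $M$ is a 2-cocycle twist of $k[x_1,\dots,x_d]$} (Theorem~\ref{twist}). \emph{Conversely, if $M$ is a quantum homogeneous space then it is Gorenstein of pure dimension} (Theorem~\ref{converse}). The first two statements apply to every complete intersection, whatever its singularities and whether or not it is reduced. They also hold for a class of noncommutative algebras.

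We begin in Section~2 with a construction that involves only algebras. We write $M$ as a Frobenius algebra over a polynomial ring $R$, and find a basis of the bimodule $M\ot_RM$ which respects the Frobenius form. This gives a matrix-valued symmetry of $M$, of the kind that appears in an algebra factorisation. Its leading coefficients depend on the point of $\mathrm{Spec}\,R$, so its iterates may raise degrees without bound and it need not come from a coaction. In Section~3 we remove this dependence by tensoring with the regular representation of an auxiliary Hopf algebra. The device is the familiar absorption property of the regular representation (Fell's principle), and the point is that here it costs only a bounded degree. We then define $P$ by a universal property in the manner of Manin \cite{Man}.

In Section~4 we prove faithful flatness, and in Section~5 we obtain the twists using Bichon's cogroupoids \cite{Bic}. Section~6 contains the converse. Its precedents are Gorenstein and Frobenius theorems for noetherian PI Hopf algebras \cite{WZ}, for finite-dimensional coideal subalgebras \cite{Skr}, and for certain classes of quantum homogeneous spaces \cite{Kra,LW}. Finally, Section~7 gives examples.

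We do not decide whether every affine Gorenstein variety with \emph{nontrivial} canonical sheaf is globally a quantum homogeneous space. Our Hopf algebras differ from those of \cite{BT}, so the conjecture made there about those particular algebras is not addressed.

Throughout, $k$ is an algebraically closed field of characteristic zero. We write $\Delta h=h\sw1\ot h\sw2$ for coproducts, $v\mapsto v\sw{-1}\ot v\sw0$ for left coactions, and $M^+=M\cap\ker\eps$. A left (right) \emph{Hopf module} over a left $P$-comodule algebra $M$ is a left (right) $M$-module with a left $P$-coaction for which the action map is colinear. It is the union of its Hopf submodules that are finitely generated over $M$.

We also recall some commutative algebra \cite{BH}. Let $M$ be a quotient of a polynomial ring $Q$, of pure codimension $c$. Then $M$ is Cohen--Macaulay iff $\Ext^j_Q(M,Q)=0$ for $j\ne c$. In that case its canonical module is $\omega_M=\Ext^c_Q(M,Q)$, and $M$ is Gorenstein iff $\omega_M$ is locally free. For any Noether normalisation $R\subseteq M$, such an $M$ is projective over $R$ and $\omega_M\cong\Hom_R(M,R)$.

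\Sect{Frobenius algebras and factorisation maps}

Let $R=k[x_1,\dots,x_d]$ with $d\ge0$. In an $R$-algebra, $R$ is central. We call a nonzero $R$-algebra $M$ \emph{symmetric} if it is finitely generated projective over $R$ and has an $R$-linear map $\lambda:M\to R$ such that the form $\lambda(mn)$ is symmetric and identifies $M$ with $\Hom_R(M,R)$. By the facts just recalled, a Gorenstein algebra of pure dimension with $\omega_M\cong M$ is symmetric over any Noether normalisation.

\begin{definition}
An $R$-algebra $M$ is in \emph{normal form of rank} $N\geq1$ if it is given with an $R$-basis $1,e_1,\dots,e_N,\sigma$ such that
\[ \lambda(e_ie_j)=\delta_{ij},\qquad \lambda(e_i\sigma)=0, \]
where $\lambda:M\to R$ takes the coefficient of $\sigma$. We write $M^-=\ker\lambda$ and
\[ e_ie_j=\delta_{ij}\sigma+\sum_lc_{ijl}e_l+c_{ij},\qquad c_{ijl},\,c_{ij}\in R. \]
The \emph{height} of $M$ is the largest degree of a polynomial in its multiplication table.
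\end{definition}

The simplest case is $A_R=A\ot R$, where $A$ is the $k$-algebra with $e_ie_j=\delta_{ij}\sigma$ and $e_i\sigma=\sigma e_i=\sigma^2=0$.

We shall use the following form of the Quillen--Suslin theorem \cite{Oja} (see also \cite[Chapter VII]{Lam}). A finitely generated projective $R$-module with a nondegenerate symmetric bilinear form is extended from $k$ if its reduction at the origin is isotropic. Our $k$ is algebraically closed, and rank one is trivial, so every such module has an orthonormal basis.

\begin{lem}\label{normal}
Let $M$ be a symmetric $R$-algebra of rank $n$.

(a) If $d\ge1$, then for all large $r$ the algebra $M$ has a normal form of rank $rn-2$ over the polynomial ring $R_r=k[x_1^r,x_2,\dots,x_d]$.

(b) If $d=0$, $n\ge3$ and $M$ is commutative, then $M$ has a normal form of rank $n-2$.
\end{lem}

\begin{proof}
We first arrange that $\lambda(1)=0$. In case (a), let $\mu:R\to R_r$ take the coefficient of $x_1^{r-1}$ in the basis $1,x_1,\dots,x_1^{r-1}$. Its Gram matrix is antidiagonal with entries $1$, so $\mu\circ\lambda$ makes $M$ symmetric over $R_r$. Also $\mu(\lambda(1))=0$ once $r-1>\deg\lambda(1)$. In case (b), a functional is degenerate iff it kills the socle of one of the local factors of $M$. These are finitely many hyperplanes, none of which is $\{\lambda(1)=0\}$, so some $\lambda$ with $\lambda(1)=0$ is nondegenerate.

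The element $1$ is nonzero in every fibre of $M$, so it spans a direct summand. By nondegeneracy there is $\sigma$ with $\lambda(\sigma)=1$. The form on the span of $1,\sigma$ has determinant $-1$. Hence the orthogonal complement of this span is nondegenerate, and we take for $e_i$ an orthonormal basis of it.
\end{proof}

Let $U$ be the algebra with generators $u_{ij}$ ($1\le i,j\le N$), $D^{\pm1}$ and relations
\[ \sum_lu_{il}u_{jl}=\delta_{ij}D,\qquad \sum_lu_{li}D^{-1}u_{lj}=\delta_{ij}. \]
One checks on the relations that $U$ is a Hopf algebra with $\Delta u_{ij}=\sum_lu_{il}\ot u_{lj}$, $D$ group-like and $Su_{ij}=u_{ji}D^{-1}$. The map $S^2$ is conjugation by $D$, so $S$ is bijective. This is the quantum group of a bilinear form \cite{DL} with a non-central determinant adjoined, cf.\ \cite{RV}. It coacts on the algebra $A$, and $R$-linearly on $A_R$, by
\[ \delta_A(e_i)=\sum_ju_{ij}\ot e_j,\qquad \delta_A(\sigma)=D\ot\sigma. \]
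An algebra map $U\to B$ is the same as an invertible matrix $u$ over $B$ and an invertible $D\in B$ with $uu^t=D\cdot1$. The transpose $u^t$ is then invertible too.

An algebra map $\rho:M'\to\End(W)\ot M$ makes $W\ot M$ an $M'$-$M$-bimodule. The associated map $M'\ot W\to W\ot M$ obeys the half of the factorisation axioms of \cite[Proposition 2.1]{BM2} that makes sense when $W$ is only a vector space. We now construct such a map between any two normal forms of equal rank. Data belonging to $M'$ are primed.

\begin{prop}\label{finite}
Let $M',M$ be in normal form of rank $N$, and let $W=k^{N+2}$. There are an $R$-algebra map $\rho:M'\to\End(W)\ot M$ and an algebra map $\pi:U\to\End(W)\ot R$ with the following properties.

(i) $\rho(e'_i)\in\sum_j\pi(u_{ij})e_j+\End(W)\ot R$ and $\rho(\sigma')\in\pi(D)\sigma+\End(W)\ot M^-$.

(ii) The bimodule $W\ot M$ is isomorphic to $M'\ot_RM$.

(iii) The polynomials occurring in $\rho(e_i')$, $\rho(\sigma')$ and in $\pi(h)$, for all $h\in U$, have degrees bounded in terms of the heights of $M'$ and $M$ alone.
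\end{prop}

\proof
Fix a root $\beta\in k$ of $\beta^2-N\beta+1=0$. Then $\beta\ne0,-1$, and we put
\[ \eta_i=\sum_l(c'_{ill}-c_{ill}),\qquad \xi_i=-\beta(1+\beta)^{-1}\eta_i . \]
In the bimodule $M'\ot_RM$ set $w_0=1\ot1$, $\tau=\sigma'w_0-w_0\sigma$ and
\[ w_j=e'_jw_0-w_0e_j,\qquad w_\infty=\tau-\beta\sum_lw_le_l-\sum_l\xi_lw_0e_l . \]
The elements $w_0,w_1,\dots,w_N,w_\infty$ arise from $w_0,e'_jw_0,\sigma'w_0$ by a unitriangular change, so they form a basis for the right $M$-module structure. Identify $W$ with their $k$-span, and let $\rho$ express the left action in this basis. This gives (ii).

Let $\Lambda=\id\ot\lambda:W\ot M\to W\ot R$. We claim that $\Lambda(e_i'W)=0$. From the definitions,
\begin{align}
e_i'w_0&=w_i+w_0e_i,\label{w0}\\
e_i'w_j&=\delta_{ij}\tau-w_ie_j+\sum_l(c'_{ijl}-c_{ijl})w_0e_l+\sum_lc'_{ijl}w_l+(c'_{ij}-c_{ij})w_0.\label{wj}
\end{align}
Both lie in $W\ot M^-$, because $\tau$ does. Write $\bar u_{il}w$ for the coefficient of $e_l$ in $e'_iw$. Then
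\begin{equation}\label{ubar}
\bar u_{il}w_0=\delta_{il}w_0,\qquad
\bar u_{il}w_j=\beta\delta_{ij}w_l-\delta_{jl}w_i+(\delta_{ij}\xi_l+c'_{ijl}-c_{ijl})w_0.
\end{equation}
For the last basis vector we have
\begin{equation}\label{winf}
e'_iw_\infty=e_i'\sigma'w_0-(w_i+w_0e_i)\sigma-\beta\sum_l(e_i'w_l)e_l-\sum_l\xi_l(w_i+w_0e_i)e_l .
\end{equation}
The first term is killed by $\Lambda$, by (\ref{w0}) and $\lambda'(e_i'\sigma')=0$. Also $\Lambda((e_i'w_l)e_l)=\bar u_{il}w_l$. Therefore
\begin{align*}
\Lambda(e_i'w_\infty)&=-w_i-\beta\big((\beta-N)w_i+(\xi_i+\eta_i)w_0\big)-\xi_iw_0\\
&=-(\beta^2-N\beta+1)w_i-\big((1+\beta)\xi_i+\beta\eta_i\big)w_0=0,
\end{align*}
as claimed. Let $\bar D$ be the coefficient of $\sigma$ in $\rho(\sigma')$. Comparing coefficients of $\sigma$ in $\rho(e'_i)\rho(e_j')=\rho(e_i'e_j')$ now gives $\bar u\bar u^t=\bar D\cdot1$.

Consider the flag $kw_0\subset\mathrm{span}(w_0,\dots,w_N)\subset W$. By (\ref{wj})--(\ref{winf}) each $\bar u_{il}\in\End(W)\ot R$ is block triangular for this flag, and its three diagonal blocks are the \emph{constant} operators
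\[ \delta_{il},\qquad w_j\mapsto\beta\delta_{ij}w_l-\delta_{jl}w_i,\qquad -\beta\delta_{il}. \]
As an operator on $k^N\ot k^N$, the middle block of the matrix $\bar u$ is $\beta$ times the flip minus $N$ times the projection onto the invariant vector. (Up to the flip and a scalar, this is the Temperley--Lieb braiding.) Its eigenvalues are among $\pm\beta$ and $\beta-N=-\beta^{-1}$. Hence $\bar u$ is invertible. The diagonal blocks of $\bar D=\sum_l\bar u_{1l}\bar u_{1l}$ are $1$, $-\beta$, $\beta^2$, so $\bar D$ is invertible too. Thus $\pi(u)=\bar u$, $\pi(D)=\bar D$ defines an algebra map, and (i) holds.

The bound for $\rho(e_i')$ is clear from the formulae, and that for $\rho(\sigma')$ follows from the expression for $e_1'e_1'$. Let $m$ bound the degrees in the $\bar u_{il}$. Consider the block triangular operators whose $(a,b)$ block has degree at most $(b-a)m$. They form an algebra which contains the $\bar u_{il}$ and the inverse of each of its invertible elements. It therefore contains $\pi(U)$, and every $\pi(h)$ has degree at most $2m$.
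\endproof

\Sect{Hopf algebras of filtered symmetries}

Fix finitely many algebras in normal form of the same rank $N$ over $R$, and an integer $\ell$ larger than their heights. For each such algebra $M$, assign degrees $1,\ell,2\ell$ to $x_s,e_i,\sigma$ respectively. Let $F_jM$ be the span of the monomials $x^\alpha$, $x^\alpha e_i$, $x^\alpha\sigma$ of degree at most $j$. This is an algebra filtration by finite-dimensional subspaces, and $\gr M=A_R$.

\begin{definition}
Let $B$ be an algebra. An algebra map $\rho:M'\to B\ot M$ is \emph{admissible} if there is an algebra map $\varphi:U\to B$ such that $\rho(x_s)\in1\ot x_s+B\ot1$ and
\[ \rho(e_i')\in\sum_j\varphi(u_{ij})\ot e_j+B\ot F_{\ell-1}M,\qquad \rho(\sigma')\in\varphi(D)\ot\sigma+B\ot F_{2\ell-1}M. \]
\end{definition}

Equivalently, $\rho$ preserves the filtrations and $\gr\rho=(\varphi\ot\id)\delta_A$. Note that $\varphi$ is determined by $\rho$. For $a\in k^d$, let $M'_a$ denote $M'$ regarded as an $R$-algebra through $x_s\mapsto x_s-a_s$. It is in normal form, with the same basis and height as $M'$.

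\begin{prop}\label{absorb}
Let $Y=W\ot U\ot W$. If $\ell$ is large enough, then for each of our pairs $M',M$ and each $a\in k^d$ there is an admissible map $\rho_a:M'\to\End(Y)\ot M$ such that $\varphi$ is injective and the bimodule $Y\ot M$ is a direct sum of copies of $M'_a\ot_RM$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{finite} to the pairs $(M'_a,A_R)$ and $(A_R,M)$, obtaining $\rho_1,\pi_1$ and $\rho_2,\pi_2$. Let $L:U\to\End(U)$ be the left regular representation. Composing $\rho_1$, $(L\ot\id)\delta_A$ and $\rho_2$ gives an $R$-algebra map $\rho:M'_a\to\End(Y)\ot M$. Its bimodule is the tensor product of the three bimodules, namely
\[ (M_a'\ot_RA_R)\ot_{A_R}(U\ot A_R)\ot_{A_R}(A_R\ot_RM)\cong M'_a\ot_R(U\ot A_R)\ot_RM . \]
Since $U\ot A_R$ is free over $R$, this is a direct sum of copies of $M'_a\ot_RM$. The map $\rho$ satisfies Proposition~\ref{finite}(i) with $W$ replaced by $Y$ and $\pi$ by
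\[ \Pi(h)=\pi_1(h\sw1)\ot L(h\sw2)\ot\pi_2(h\sw3)\in\End(Y)\ot R. \]

Define mutually inverse $R$-linear operators on $Y\ot R$ by
\begin{align*}
J(w\ot h\ot w')&=\pi_1(h\sw1)w\ot h\sw2\ot\pi_2(h\sw3)w',\\
J^{-1}(w\ot h\ot w')&=\pi_1(S^{-1}h\sw1)w\ot h\sw2\ot\pi_2(Sh\sw3)w'.
\end{align*}
By Proposition~\ref{finite}(iii) the degrees occurring here are bounded independently of $h$ and $a$. Thus $J^{\pm1}$ belong to the algebraic tensor product $\End(Y)\ot R$, although $Y$ is infinite-dimensional. By construction $J^{-1}\Pi(h)J=1\ot L(h)\ot1$, which is constant.

Put $\rho_a=J^{-1}\rho(\,\cdot\,)J$ and $\varphi=1\ot L\ot1$. Conjugation does not change the bimodule up to isomorphism. We have $\rho_a(x_s)=1\ot(x_s+a_s)$, and the leading coefficients of $\rho_a(e_i')$ and $\rho_a(\sigma')$ are $\varphi(u_{ij})$ and $\varphi(D)$. The remaining coefficients, those of $1$ in $\rho_a(e_i')$ and of $1,e_j$ in $\rho_a(\sigma')$, are polynomials of degree bounded in terms of the heights. So $\rho_a$ is admissible as soon as $\ell$ exceeds this bound.
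\end{proof}

We fix such an $\ell$. There is a universal admissible map $M'\to P(M',M)\ot M$. To obtain it, adjoin to $U$ one free generator for each of the finitely many lower order coefficients of $\rho(x_s)$, $\rho(e_i')$, $\rho(\sigma')$, and impose the relations which say that $\rho$ is an algebra map. Thus $P(M',M)$ is generated by $D^{-1}$ and the finitely many matrix coefficients of the universal map on $F_{2\ell}M'$. By Proposition~\ref{absorb} it contains $U$ as a subalgebra. In particular it is nonzero.

The identity map is admissible, and so is a composite of admissible maps, because $U$ is a bialgebra. The universal property therefore gives algebra maps
\[ \Delta:P(M'',M)\to P(M'',M')\ot P(M',M),\qquad \eps:P(M,M)\to k, \]
which are coassociative and counital and extend those of $U$. Recall \cite{Bic} that such a system is a \emph{cogroupoid} if there are maps $S:P(M,M')\to P(M',M)$ obeying the two antipode axioms.

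\begin{prop}\label{hopf}
The algebras $P(M',M)$ form a cogroupoid. In particular, $P=P(M,M)$ is a finitely generated Hopf algebra and $M$ is a left $P$-comodule algebra. The antipode of $P$ is bijective.
\end{prop}

\begin{proof}
Let $\rho:M'\to B\ot M$ be admissible. In the monomial bases, its matrix on each $F_jM'$ is block triangular with diagonal blocks $1$, $\varphi(u)$, $\varphi(D)$. Hence this matrix and its transpose are both invertible over $B$.

The first fact says that $\Psi(b\ot m')=(b\ot1)\rho(m')$ is a filtered bijection $B\ot M'\to B\ot M$. Put $\bar\rho(m)=\Psi^{-1}(1\ot m)$. If $\bar\rho(m)=\sum b_i\ot m_i'$ and $\bar\rho(n)=\sum c_j\ot n_j'$, then
\[ \Psi\Big(\sum c_jb_i\ot m_i'n_j'\Big)=\sum_j(c_j\ot1)(1\ot m)\rho(n_j')=1\ot mn. \]
So $\bar\rho:M\to B^{\rm op}\ot M'$ is an algebra map. Its matrix is the inverse of that of $\rho$, so it is admissible, with $\varphi\circ S$ in place of $\varphi$. Applied to the universal map, this gives an anti-algebra map $S:P(M,M')\to P(M',M)$. The antipode axioms hold on matrix coefficients and on $D^{-1}$, and therefore everywhere.

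The second fact allows us to repeat the argument with $b\ot m'\mapsto\rho(m')(b\ot1)$ and $\varphi\circ S^{-1}$. It gives an anti-algebra map $S':P\to P$ with $h\sw2S'h\sw1=\eps(h)=(S'h\sw2)h\sw1$. Such a map is inverse to $S$.
\end{proof}

\Sect{Homogeneous coalgebra bundles}

Let $M$ be in normal form and $P=P(M,M)$. The next proposition expresses the transitivity of the coaction.

\begin{prop}\label{proj}
Every nonzero left or right Hopf module $E$ that is finitely generated over $M$ is a projective generator as an $M$-module.
\end{prop}

\begin{proof}
By universality, $\rho_a$ comes from a left $P$-module structure on $Y$. Its bimodule $Y\ot M$ has the left action $m(y\ot n)=m\sw{-1}y\ot m\sw0n$.

Let $E$ be a left Hopf module. Then $(Y\ot M)\ot_ME$ is $Y\ot E$ with the diagonal action. The map $y\ot v\mapsto v\sw{-1}y\ot v\sw0$ is an $M$-linear map to this module from $Y\ot E$ with the action on $E$ only. It has the inverse $y\ot v\mapsto(S^{-1}v\sw{-1})y\ot v\sw0$. By Proposition~\ref{absorb} we conclude that
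\begin{equation}\label{copies}
E^{(I)}\cong(M_a\ot_RE)^{(I')}
\end{equation}
as left $M$-modules, for some nonempty index sets $I,I'$.

As an $R$-module, the right side of (\ref{copies}) is a direct sum of copies of the translate of $E$ by $a$. Hence the set of points of $k^d$ at which $E$ is flat over $R$ is invariant under all translations. It is nonempty, since $E$ is finitely generated over the noetherian domain $R$. So $E$ is projective over $R$, of constant positive rank. Then $M\ot_RE$ is a projective generator over $M$, and so is $E$, by (\ref{copies}) with $a=0$.

For a right Hopf module $E$, the right $M$-linear map
\[ E\ot_M(Y\ot M)\to Y\ot E,\qquad v\ot(y\ot m)\mapsto v\sw{-1}y\ot v\sw0m \]
has the inverse $y\ot v\mapsto v\sw0\ot((S^{-1}v\sw{-1})y\ot1)$. This gives the right-handed version of (\ref{copies}), and the rest is the same.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be either

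(a) a nonzero finitely generated commutative Gorenstein algebra of pure dimension with $\omega_M\cong M$, or

(b) a symmetric algebra over $k[x_1,\dots,x_d]$ with $d\ge1$, not necessarily commutative.

\noindent Let $\chi:M\to k$ be a character. Then $M$ is a quantum homogeneous space of a finitely generated Hopf algebra $P$, with $\eps|_M=\chi$ and with $P$ projective as a left and as a right $M$-module. Consequently $M$ is the base of a homogeneous coalgebra bundle, and it has a coalgebra frame resolution.
\end{theorem}

\begin{proof}
The algebras $k$ and $k\times k$ are Hopf algebras, with any character as counit. The algebra $k[y]/(y^2)$ is a left coideal subalgebra of Sweedler's four-dimensional Hopf algebra, which is free over it. In all other cases Lemma~\ref{normal} puts $M$ in normal form. Take $P=P(M,M)$ and define
\[ \iota:M\to P,\qquad \iota(m)=m\sw{-1}\chi(m\sw0). \]
This is a colinear algebra map with $\eps\circ\iota=\chi$. The quotient $M/\ker\iota$ is a nonzero Hopf module, hence faithful by Proposition~\ref{proj}. So $\iota$ is injective, and it identifies $M$ with a subalgebra such that $\Delta(M)\subseteq P\ot M$.

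Now $P$ is a left Hopf module of countable dimension. It is therefore the union of a chain $M=E_0\subseteq E_1\subseteq\cdots$ of finitely generated Hopf submodules. Each $E_{i+1}/E_i$ is projective by Proposition~\ref{proj}, so
\[ P\cong M\oplus\bigoplus_iE_{i+1}/E_i \]
is projective and faithfully flat as a left $M$-module. The same argument applies on the right. The last assertion follows from \cite[Sections 3 and 5]{BM2}.
\end{proof}

\Sect{Cocycle twists of affine space}

The cogroupoid of Section~3 also relates different algebras. Recall that a Hopf 2-cocycle $\gamma$ on $P$ twists a left $P$-comodule algebra $M$ to the algebra ${}_\gamma M$ with product
\[ m*n=\gamma(m\sw{-1},n\sw{-1})\,m\sw0n\sw0 . \]

\begin{theorem}\label{twist}
Let $d\ge1$ and let $M,M'$ be symmetric algebras over $k[x_1,\dots,x_d]$. There are a finitely generated Hopf algebra $P$ with bijective antipode, a coaction of $P$ on $M$ and a 2-cocycle $\gamma$ on $P$ such that $M'\cong{}_\gamma M$. In particular, every finitely generated commutative Gorenstein algebra of pure dimension $d$ with trivial canonical module is a 2-cocycle twist of $k[x_1,\dots,x_d]$.
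\end{theorem}

\begin{proof}
Let the ranks of $M,M'$ be $n,n'$. Apply Lemma~\ref{normal}(a) to $M$ with $r=tn'$ and to $M'$ with $r=tn$, for large $t$. After renaming variables, both algebras are in normal form of the same rank over $R$. Put
\[ P=P(M,M),\qquad P'=P(M',M'),\qquad Z=P(M',M),\qquad Z'=P(M,M'). \]
We use the following facts about a cogroupoid all of whose algebras are nonzero \cite[Section 2]{Bic}, \cite{Sch}. The algebra $Z$ is a $P'$-$P$-bi-Galois object. The cotensor functors $G=Z\,\square_P-$ and $G'=Z'\,\square_{P'}-$ are inverse monoidal equivalences between the categories of left comodules. The isomorphisms $\id\cong G'G$ and $\id\cong GG'$ are given by the coaction followed by $\Delta$.

By the definition of $\Delta$, the universal admissible maps are comodule algebra maps $\rho:M'\to G(M)$ and $\rho':M\to G'(M')$. Moreover $G'(\rho)\rho'$ and $G(\rho')\rho$ are the canonical isomorphisms just described. The first shows that $\rho$ is surjective and the second that it is injective. Thus $M'\cong Z\,\square_PM$.

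It remains to show that $Z$ is cleft. The algebra $P$ is spanned by the coefficients of tensor products of the comodules $F_{2\ell}M$ and $kD^{-1}$. These tensor products have filtrations whose quotients are $U$-comodules, so the coradical of $P$ lies in $U$. The Galois isomorphism $Z\ot Z\cong Z\ot P$ shows that $Z$ is an injective right $P$-comodule. Hence the colinear inclusion $U\to Z$ extends to a colinear map $\Phi:P\to Z$. This map is convolution invertible on $U$, with inverse given by $S$, and so it is convolution invertible by Takeuchi's lemma \cite[Lemma 5.2.10]{Mon}.

By \cite[Theorem 7.2.2]{Mon}, $Z$ is therefore isomorphic to $P$ with the product $\gamma(h\sw1,g\sw1)h\sw2g\sw2$ for some 2-cocycle $\gamma$. The coaction of $M$ then identifies ${}_\gamma M$ with $Z\,\square_PM$. For the last statement take $M=k[x_1,\dots,x_d]$.
\end{proof}

\Sect{Singularities of quantum homogeneous spaces}

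In this section $P$ is any Hopf algebra with bijective antipode, and $M\subseteq P$ is a finitely generated commutative quantum homogeneous space. Our aim is to make the modules $\Ext^j_Q(M,Q)$ into Hopf modules and then to use homogeneity.

We first fix conventions for duals. For a finite-dimensional comodule $V$, let $V^\vee$ be the dual comodule for which $V\ot V^\vee\to k$ and $k\to V^\vee\ot V$ are colinear. For any comodule algebra $B$, we identify $\Hom_B(B\ot V,B)$ with the right Hopf module $V^\vee\ot B$. The pairing of $B\ot V$ with $V^\vee\ot B$ is colinear. So is the transpose of a Hopf module map $B\ot V_1\to B\ot V_0$, since it is composed of that map, coevaluation, evaluation and multiplication. Every finitely generated left Hopf module is a quotient of some $B\ot V$.

\begin{lem}\label{gen}
Let $E$ be a nonzero finitely generated left Hopf module. Then the localisation of $E$ at the maximal ideal $M^+$ is free and nonzero, and $E$ is a generator as an $M$-module.
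\end{lem}

\begin{proof}
The space $P\ot_ME$ is a Hopf module over $P$ itself, hence a free $P$-module by the fundamental theorem of Hopf modules. It is nonzero by faithful flatness. Flatness also gives
\[ \Tor^M_i(k,E)=\Tor_i^P(k,P\ot_ME), \]
which is nonzero for $i=0$ and zero for $i=1$. This proves the first statement.

Choose a presentation $M\ot V_1\to M\ot V_0\to E\to0$ by Hopf modules. It makes $\Hom_M(E,M)$ a comodule such that the evaluation $E\ot\Hom_M(E,M)\to M$ is colinear. The image $I$ of this map is thus both an ideal and a subcomodule. By the first statement $I\not\subseteq M^+$. So the Hopf module $M/I$ vanishes at $M^+$, and is zero by the first statement again. Thus $I=M$, which means that $E$ is a generator.
\end{proof}

\begin{theorem}\label{converse}
Every finitely generated commutative quantum homogeneous space $M$ is Gorenstein of pure dimension.
\end{theorem}

\begin{proof}
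Choose a finite-dimensional subcomodule $V\subseteq M$ that contains $1$ and generates $M$. The Rees algebra
\[ B=\bigoplus_{r\ge0}V^rt^r\subseteq M[t] \]
is a graded comodule algebra, with $t$ coinvariant and $B/(t-1)=M$. Let $\mathfrak m$ be its ideal of elements of positive degree. Write $B$ as a quotient of the polynomial ring $\tilde Q$ on a basis of $Vt$ containing $t$, and let $n=\dim V$. Then $M$ is a quotient of the polynomial ring $Q=\tilde Q/(t-1)$.

Resolve each $B/\mathfrak m^r$ by graded Hopf modules of the form $B\ot V_i$ with $V_i$ finite-dimensional. By induction on $r$ we can do this so that the projections $B/\mathfrak m^{r+1}\to B/\mathfrak m^r$ lift to colinear chain maps. Indeed, at each stage of the new resolution it suffices to cover the fibre product of the module to be covered with the corresponding term of the old resolution. It follows that the local cohomology
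\[ H^i=\varinjlim_r\Ext^i_B(B/\mathfrak m^r,B) \]
is a graded right Hopf module. Its graded pieces are finite-dimensional. Hence its graded dual $K^i=\bigoplus_r(H^i_r)^\vee$ is a graded left Hopf module, the dual action being colinear for the same reason as the transposes above.

By graded local duality \cite[Section 3.6]{BH}, $K^i\cong\Ext^{n-i}_{\tilde Q}(B,\tilde Q)$ as a $B$-module, up to a shift. Reduction modulo $t-1$ is exact on graded modules, so
\[ K^i/(t-1)K^i\cong\Ext_Q^{n-i}(M,Q). \]
Thus every $\Ext^j_Q(M,Q)$ is a finitely generated left Hopf module over $M$. By Lemma~\ref{gen} it is either zero or a generator.

At a minimal prime of $M$ of codimension $c$ in $Q$, the localisation of $\Ext^j_Q(M,Q)$ is nonzero exactly for $j=c$. A generator has full support. Hence all minimal primes have the same codimension $c$, and $\Ext_Q^j(M,Q)=0$ for $j\neq c$. So $M$ is Cohen--Macaulay of pure dimension and $\omega_M$ is a generator. At each maximal ideal, $\omega_M$ therefore has a nonzero free summand. It is also indecomposable there, since its endomorphism ring is the local ring. So $\omega_M$ is locally free.
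\end{proof}

Together with Theorem~\ref{main}, this gives an exact characterisation.

\begin{corollary}
For a nonempty affine scheme $X$ of finite type and pure dimension, the following are equivalent.

(i) $X$ is Gorenstein.

(ii) $X$ is covered by affine open sets whose coordinate rings are quantum homogeneous spaces.

(iii) The coordinate ring of the total space of some line bundle on $X$ is a quantum homogeneous space.
\end{corollary}

\begin{proof}
If $X$ is Gorenstein, then $\omega_X$ is trivial on the members of some affine open cover. The total space of $\omega_X$ is also Gorenstein of pure dimension with trivial canonical sheaf. So (ii) and (iii) follow from Theorem~\ref{main}. The converses follow from Theorem~\ref{converse}, since the Gorenstein property is local and is unaffected by adjoining a variable.
\end{proof}

The hypothesis $\omega_M\cong M$ of Theorem~\ref{main} is not necessary in general. The complement of a smooth conic in the projective plane is homogeneous under $SL_2$, and its canonical class has order two. The hypothesis is necessary if $P$ is pointed. In that case $\omega_M$ has a one-dimensional subcomodule $kv$. The nonzero Hopf submodule $Mv$ and the quotient $\omega_M/Mv$ are free at $M^+$, with ranks adding up to one. Lemma~\ref{gen} then gives $\omega_M=Mv\cong M$.

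\Sect{Plane curves and complete intersections}

\begin{corollary}
Let $M=k[y_1,\dots,y_n]/(f_1,\dots,f_c)$ be nonzero, with $f_1,\dots,f_c$ a regular sequence. Then $M$ is a quantum homogeneous space, with any chosen closed point as base point. If $c<n$, it is a 2-cocycle twist of the polynomial ring in $n-c$ variables. In particular, every plane curve is a quantum homogeneous space and a twist of the affine line.
\end{corollary}

\begin{proof}
The Koszul complex shows that $M$ is Gorenstein of pure dimension $n-c$ with $\omega_M\cong M$. Apply Theorems~\ref{main} and~\ref{twist}.
\end{proof}

In the other direction, Theorem~\ref{converse} excludes the monomial space curve $k[t^3,t^4,t^5]$, the union of the three coordinate axes in three-space, and the cone over the twisted cubic. None of these is Gorenstein, so none is a quantum homogeneous space of any Hopf algebra with bijective antipode.

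We finish by making Section~2 explicit in the smallest case.

\begin{example}
Let $M=R[y]/(y^3+py+q)$ with $p,q\in R$, and define $M'$ in the same way from $p',q'$. These are in normal form of rank one, with $e_1=y$ and $\sigma=y^2$. Here $\zeta=\beta-1$ is a primitive cube root of unity, and the basis of Proposition~\ref{finite} is
\[ w_0=1,\qquad w_1=y'-y,\qquad w_\infty=(y'-y)(y'-\zeta y). \]
In this basis
\[ \rho(y')=\begin{pmatrix} y&0&(p-p')y+q-q'\\ 1&\zeta y&-p'\\ 0&1&\zeta^2y\end{pmatrix}. \]
Its characteristic polynomial is $T^3+p'T+q'-(y^3+py+q)$, which confirms that $\rho$ is an algebra map. The coefficient of $y$ is triangular with constant diagonal $1,\zeta,\zeta^2$. The corner entry $p-p'$ is the dependence on $R$ that Proposition~\ref{absorb} removes.

For $N=1$ we have $U=k[u^{\pm1}]$, and the coradical of $P$ lies in $U$, as in the proof of Theorem~\ref{twist}. Hence every curve $y^3+p(x)y+q(x)=0$ is a quantum homogeneous space of a finitely generated \emph{pointed} Hopf algebra.
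\end{example}

\end{document}
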